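# A short proof of the detection rates for the planted Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Liu and Fan bounded the number of samples needed to detect a ferromagnetic clique planted in the Sherrington–Kirkpatrick (SK) model. We give a short, self-contained proof of their main testing theorem and close the gaps between its upper and lower bounds. Gauge symmetry reduces the problem to two moment estimates for one scalar. These follow from a single one-spin interpolation. We also show that the printed statement fails in certain cases, and we correct it.

## 1. Introduction

### The problem

Fix $\theta\ge0$, $\theta_1>0$ and a symmetric law $\mu$ with finite first moment. Let $g_{ij}\sim N(0,1)$ and $h_i\sim\mu$ be independent. Write $\langle\cdot\rangle$ for the Gibbs average on $\{\pm1\}^n$ with weights $e^{\mathcal H}$, where
$$\mathcal H(\sigma)=\frac{\theta}{\sqrt n}\sum_{i<j}g_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i .$$
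For $S\subset[n]$ of size $k$, put $M=M_S=\sum_{i\in S}\sigma_i$ and
$$\langle f\rangle^*=\frac{\langle f e^{\theta_1M^2/2k}\rangle}{\langle e^{\theta_1M^2/2k}\rangle}.$$
This is the normalisation used in the thresholds and proofs of [1].

As in [1], we observe $m$ independent samples, each with its own disorder. Their law is either $P_0=\mathbb E\langle\cdot\rangle$ or $P_S=\mathbb E\langle\cdot\rangle^*$, with $S$ unknown. The risk of a test is its type I error plus its worst type II error over $S$. As $k\to\infty$, a test is *powerful* if its risk tends to $0$. All tests are *powerless* if the smallest risk tends to $1$.

Let $Y=h+\theta\sqrt q\,z$, where $h\sim\mu$ and $z\sim N(0,1)$ are independent. As in [1], we assume the de Almeida–Thouless condition
$$q=\mathbb E\tanh^2Y,\qquad \alpha:=\theta^2\,\mathbb E\operatorname{sech}^4Y<1. \tag{AT}$$
Define
$$\ell(x)=\log\frac{\cosh(Y+x)}{\cosh Y},\qquad H(x)=\frac{x^2}{2\theta_1}-\mathbb E\ell(x).$$
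The function $H$ is even and analytic, with $H(0)=0$. Also $H''(0)=1/\theta_1-1/\theta_c$, where $\theta_c=1/\mathbb E\operatorname{sech}^2Y$. There are three regimes, each with a correlation scale $\rho$.

- **High temperature:** $H>0$ away from $0$, and $\theta_1<\theta_c$. Put $\tau=1$ and $\rho=1/k$.
- **Critical:** $H>0$ away from $0$, $\theta_1=\theta_c$, and $q>0$. Let $2\tau\ge4$ be the order of vanishing of $H$ at $0$. Put $\rho=k^{-1/(2\tau-1)}$.
- **Low temperature:** $\min H<0$. This includes every $\theta_1>\theta_c$. Put $\rho=1$.

In each regime set
$$N=\frac{n}{k^2\rho}.$$

**Theorem 1.** *Assume (AT), $k\to\infty$ and $k=o(n)$. In each regime there are constants $c,C>0$ such that the following hold.*

*(a) Suppose $N\to\infty$. A powerful test exists if $m/N^2\to\infty$ or $m\ge C\rho^{-1}\log N$. All tests are powerless if $m/N^2\to0$ and $m\le c\rho^{-1}\log N$.*

*(b) If $N\asymp1$, a powerful test exists whenever $m\to\infty$.*

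*(c) If $N\to0$, a powerful test exists with $m=1$.*

For large $N$, the sample complexity is therefore $N^2\wedge\rho^{-1}\log N$.

### Previous results and what is new

The best previous result I know is the main testing theorem of He, Liu and Fan [1, Theorem 3.1]. It assumes $k\log k=o(n)$, and for large $N$ it states the following bounds.

| Regime | Lower bound in [1] | Upper bound in [1] | Theorem 1 |
|---|---|---|---|
| High, $\theta_1<\theta_c/2$ | $\frac n{k\theta^2}\wedge\frac{n^2}{k^2}\wedge k\log n$ | $\frac{n^2}{k^2}\wedge k\log n$ | upper bound is sharp |
| High, $\theta_1>\theta_c/2$ | $\frac n{k\theta^2}\wedge\frac{n^2}{k^2}\wedge k$ | $\frac{n^2}{k^2}\wedge k\log n$ | upper bound is sharp |
| Critical | $N^2\wedge(\frac k{\log k})^{\frac1{2\tau-1}}\log n$ | $N^2\wedge k^{\frac1{2\tau-1}}\log n$ | upper bound is sharp |
| Low | $\log n$ | $\log n$ | $\log(n/k^2)$ |

Its remaining claims are that $m\asymp1$ (meaning that any $m\to\infty$ suffices) or $m=1$ in certain ranges. These are contained in (b) and (c).

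Theorem 1 removes the polynomial and logarithmic gaps and weakens the assumption on $k$. It also makes two necessary corrections.

1. The low-temperature rate has order $\log n$ when $k\le n^{1/2-\delta}$, but is smaller when $k=n^{1/2-o(1)}$.
2. The statement in [1] separates the regimes by $\theta_1/\theta_c$ alone. Section 7 shows that it fails in the cases where that classification differs from ours.

The proof in [1] interpolates $\chi^2$-divergences between spin glasses. It needs overlap bounds for replicas with different planted sets, Laplace expansions, and the companion paper [2]. We use none of these. One elementary argument gives the lower bound in all three regimes.

Sections 2–5 use just one fact about the unplanted SK model, an exponential overlap bound. The proof in [1] uses it too, quoting Talagrand [3, Theorem 13.7.1]. Talagrand's high-temperature region is defined by a further condition besides (AT). Sufficiency of (AT) for replica symmetry was proved for centred Gaussian fields by Chen [4] and for constant fields by Lopatto [5]. Kusuoka and Nakajima [6] gave a quantitative version for constant fields. To cover every $\mu$ under (AT) alone, we prove the overlap bound in Section 6.

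The separate results of [1] on recovery, on $k\asymp n$ and on non-Gaussian couplings are not treated here.

Throughout, $c,C>0$ depend only on $(\theta,\theta_1,\mu)$ and may change from line to line. Estimates are for large $k$.

## 2. Reduction to one scalar

We start with the classical gauge symmetry of spin glasses [7].

**Lemma 2.** *$P_0$ is uniform on $\{\pm1\}^n$. Moreover $dP_S/dP_0=L(|M_S|)$, where $L$ does not depend on $S$ and $L(a)\le e^{\theta_1a^2/2k}$.*

*Proof.* For $\epsilon\in\{\pm1\}^n$, the map
$$(g_{ij},h_i,\sigma_i)\mapsto(\epsilon_i\epsilon_jg_{ij},\ \epsilon_ih_i,\ \epsilon_i\sigma_i)$$
preserves $\mathcal H$ and the law of the disorder. Hence $P_0$ is uniform.

If $\epsilon$ is constant on $S$, the map also preserves $M_S^2$, and hence $P_S$. Together with permutation symmetry, this gives the form of the density. The bound on $L$ follows from $\langle e^{\theta_1M^2/2k}\rangle\ge1$. ∎

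Under $P_S$, the spins outside $S$ are therefore independent fair signs, independent of the spins in $S$. Only the law of $M$ matters, and we need only the following facts about it.

**Proposition 3.** *Under the assumptions of Theorem 1:*

- **(U)** *If $N\ge1$, then $E_SM^4\le Ck^4\rho^2$.*
- **(L)** *If $N$ is bounded away from $0$, then $E_S\min(M^2,Ck^2\rho)\ge k+ck^2\rho$.*
- **(L′)** *If $N\to0$, then $M^2/n\to\infty$ in $P_S$-probability.*

## 3. Proposition 3 implies Theorem 1

Denote the samples by $\sigma^{(t)}$, $t\le m$, and write $M^{(t)}=M_S(\sigma^{(t)})$.

### Upper bounds

The first two tests are standard [1, 8]. Put
$$T_S=\sum_t\big((M^{(t)})^2-k\big),\qquad T=\sum_t\big(M_{[n]}(\sigma^{(t)})^2-n\big).$$
If (L) holds and $m\to\infty$, Chebyshev's inequality for the truncated squares gives
$$P_S(T_S\ge cmk^2\rho)\to1. \tag{1}$$

**Global test.** Under $P_0$, $T$ has mean $0$ and variance at most $2mn^2$. Under $P_S$, given the spins in $S$, it has mean $T_S$ and variance at most $4nT_S+6mn^2$. So thresholding $T$ is powerful whenever $T_S/(n\sqrt m)\to\infty$ in probability.

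By (1), this covers $m/N^2\to\infty$ in (a), and also (b). By (L′), it covers (c).

**Scan test.** For $0\le u\le1/4$,
$$E_0e^{u(M^2/k-1)}\le e^{-u}(1-2u)^{-1/2}\le e^{2u^2}.$$
Since $k\rho\ge1$, a small fixed $u$ and a union bound give
$$P_0\Big(\max_ST_S\ge cmk^2\rho\Big)\le n^ke^{-c'mk\rho}.$$
By (1), $m\ge C\rho^{-1}\log n$ samples suffice.

It remains to replace $\log n$ by $\log N$. Consider first the high-temperature and critical regimes. If $N^2>1/\rho$, then $\log n\le C\log N$. Otherwise $\rho^{-1}\log N\gg N^2$, and the global test applies. At low temperature, $\log n\le2\log N$ when $k\le n^{1/4}$. This leaves one case.

**Counting test (low temperature, $k>n^{1/4}$).** By (1), for some fixed $\delta>0$ we have $\sum_t|M^{(t)}|\ge2\delta mk$ with probability tending to $1$. Use $m=\lceil4\delta^{-2}\log N\rceil$ samples. For $s\in\{\pm1\}^m$, let
$$W_s=\#\Big\{i:\sum_ts_t\sigma_i^{(t)}\ge\delta m\Big\}.$$
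Under $P_0$, $W_s\sim\mathrm{Bin}(n,p)$ with $p\le e^{-\delta^2m/2}\le N^{-2}$. In particular $np\le k^2/N$.

Reject when $\max_sW_s\ge np+\delta k/2$. By Bernstein's inequality, the type I error is at most $2^me^{-c(N\wedge k)}\to0$.

Under $P_S$, take $s_t$ to be the sign of $M^{(t)}$. With probability tending to $1$, at least $\delta k$ sites of $S$ are counted. The other sites contribute $\mathrm{Bin}(n-k,p)=np+o_P(k)$. So the test is powerful.

### Lower bound

This argument uses only Lemma 2, (U), $1/k\le\rho\le1$ and $N\to\infty$.

Consider the uniform law on $\{\sigma\in\{\pm1\}^k:|M|=a\}$. Let $\chi_a(j)$ be the squared $L^2(P_0)$-norm of the density of its first $j$ coordinates. Put $b=(a^2+k)/k^2$.

**Lemma 4.** *For $j\le k/2$, we have $\log\chi_a(j)\le C\min(jb,\ j^2b^2)$.*

*Proof.* We compare with a product measure, in the spirit of [9]. Take independent spins equal to $1$ with probability $p=(k+a)/2k$. Conditioning on $M=a$ multiplies the probability of each pattern on $j$ sites by at most
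$$\frac{\max_i\mathbb P(\mathrm{Bin}(k-j,p)=i)}{\mathbb P(\mathrm{Bin}(k,p)=kp)}\le C.$$
Here $kp$ is a mode, and the largest atom of $\mathrm{Bin}(l,p)$ has order $(1+lp(1-p))^{-1/2}$, uniformly in $l$ and $p$. Averaging over $M=\pm a$ gives
$$\chi_a(j)\le C(1+a^2/k^2)^j\le Ce^{jb}.$$
This proves the lemma when $jb\ge1/2$.

Otherwise let $1\le j\le j_0=\lfloor1/(2b)\rfloor\le k/2$. Parseval's identity, exchangeability and sign symmetry give
$$\chi_a(j)=1+\sum_{d\ge2}\binom jd\big(\mathbb E\,\sigma_1\cdots\sigma_d\big)^2 .$$
Hence $\chi_a(j)-1\le(j/j_0)^2\chi_a(j_0)\le Cj^2b^2$. ∎

We now apply the truncated second moment method. More samples can only help, so we may assume $m\to\infty$. Let $b_t=((M^{(t)})^2+k)/k^2$. By (U), $E_Sb_t^2\le C\rho^2$. For a fixed large $K$, the event
$$\sum_tb_t\le Cm\rho,\qquad\sum_tb_t^2\le Km\rho^2 \tag{2}$$
thus has $P_S$-probability at least $1-C/K-o(1)$. Let $\tilde L_S$ be the $m$-sample likelihood ratio multiplied by the indicator of (2).

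We claim that, when $|S\cap S'|=j$,
$$E_0[\tilde L_S\tilde L_{S'}]\le e^{\min(Aj^2,\,Bj)},\qquad A=CKm\rho^2,\quad B=Cm\rho. \tag{3}$$

The left side is the squared norm of the conditional expectation of $\tilde L_S$ given the spins in $S\cap S'$. Conditioning on $a_t=|M^{(t)}|$ writes $\tilde L_S$ as a mixture, of total mass at most $1$, of products of the densities above. So the left side is at most the maximum of $\prod_t\chi_{a_t}(j)$ subject to (2). For $j\le k/2$, Lemma 4 gives (3).

For $j>k/2$, Lemma 2 bounds the left side by $\max\tilde L_S\le\exp(\theta_1j\sum_tb_t)$. Since now $jb_t\ge1/2$, (3) follows again.

Let $J=|S\cap S'|$ for independent uniform $S,S'$. Its mean is $\bar J=k^2/n=1/(N\rho)$, and
$$\mathbb P(J\ge j)\le\binom kj(k/n)^j\le(e\bar J/j)^j.$$
Choose $c$ in Theorem 1 so that $B\le\frac14\log N$. The assumptions on $m$ give
$$A\bar J^2\to0,\qquad\eta:=A\bar J\sqrt N\to0.$$
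Splitting the range of $J$ at $e^3\bar J$ and at $\bar J\sqrt N$, we obtain
$$\mathbb Ee^{\min(AJ^2,BJ)}-1\le\big(e^{e^6A\bar J^2}-1\big)+\sum_{j\ge1}e^{-2j}(e^{\eta j}-1)+\sum_{j\ge1}(eN^{-1/4})^j\to0.$$

So the average $\tilde L$ of $\tilde L_S$ over $S$ satisfies $E_0\tilde L^2\le1+o(1)$ and $E_0\tilde L\ge1-C/K-o(1)$. The untruncated average $\bar L\ge\tilde L$ has mean $1$. Therefore
$$E_0|\bar L-1|\le C/\sqrt K+o(1).$$
Every test has risk at least $1-\frac12E_0|\bar L-1|$. Letting $K\to\infty$ proves the lower bound. ∎

## 4. The interpolation lemma

Write $\nu=\mathbb E\langle\cdot\rangle$. For replicas $\sigma^1,\sigma^2,\dots$, meaning independent samples from the same unplanted Gibbs measure, put
$$R_{ab}=\frac1n\sum_i\sigma_i^a\sigma_i^b,\qquad Q_{ab}=R_{ab}-q.$$
The following overlap bound is proved in Section 6.

**Proposition 5.** *Under (AT), there is $\lambda>0$ with $\sup_n\nu(e^{\lambda nQ_{12}^2})<\infty$.*

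We recall the standard cavity interpolation [3, Chapter 1]. Fix a site $j$. For $t\in[0,1]$, multiply all couplings at $j$ by $\sqrt t$ and add $\theta\sqrt{(1-t)q}\,z$ to $h_j$. Write $\mathbb E_t$ and $\nu_t$ for the resulting averages, and $w_\sigma$ for the unnormalised Gibbs weights. At $t=0$, spin $j$ is decoupled and has field $Y$.

Let $\epsilon_a=\sigma_j^a$. For a smooth function $F(w)$ that is homogeneous of degree $0$, Gaussian integration by parts gives
$$\frac d{dt}\mathbb E_tF=\frac{\theta^2}2\,\mathbb E_t\sum_{\sigma^1,\sigma^2}\epsilon_1\epsilon_2Q_{12}\,w_{\sigma^1}w_{\sigma^2}\frac{\partial^2F}{\partial w_{\sigma^1}\partial w_{\sigma^2}}. \tag{4}$$
Indeed, the covariance of the energies has $t$-derivative $\theta^2(\epsilon_1\epsilon_2Q_{12}-1/n)$. The constant $1/n$ and the first-order diagonal term drop out by Euler's identity. Every $F$ used below has bounded derivatives in the energies.

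Taking $F=\langle f\rangle$ gives $|\nu_t'(f)|\le C\nu_t|f|$. Hence $\nu_t(f)\le C\nu(f)$ for every $f\ge0$ depending on a fixed number of replicas.

Now take $S=[k]$ and define
$$\Lambda(x)=\log\langle e^{xM}\rangle,\qquad\varepsilon(r)=kr^2\sqrt{(1+kr^2)/n}.$$
The next lemma says that $\Lambda$ behaves like a sum of $k$ independent copies of $\ell$.

**Lemma 6.** *If $|x|,|y|\le r\le\theta_1$ and $|s|,|s'|\le1$, then*
$$\Big|\log\mathbb Ee^{s\Lambda(x)+s'\Lambda(y)}-k\log\mathbb Ee^{s\ell(x)+s'\ell(y)}\Big|\le C(|s|+|s'|)\,\varepsilon(r).$$

*Proof.* We add one site at a time. Put
$$W_j=\langle e^{xM_{[j]}}\rangle^s\langle e^{yM_{[j]}}\rangle^{s'}.$$
Fix $j\le k$ and write $W=W_{j-1}$. Let $G_x$ be the Gibbs measure tilted by $e^{xM_{[j-1]}}$, and let $T_x$ be the mean of $\sigma_j$ under $G_x$. Then
$$W_j=W\,(\cosh x+T_x\sinh x)^s(\cosh y+T_y\sinh y)^{s'}.$$
The gauge flip at $j$ fixes $W$ and changes the signs of $T_x$ and $T_y$. Hence $\mathbb EW_j=\mathbb E[W\psi(T_x,T_y)]$, where
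$$\psi(u,v)=\tfrac12\sum_\pm(\cosh x\pm u\sinh x)^s(\cosh y\pm v\sinh y)^{s'}.$$
This function is even in the pair $(x,y)$. It equals $1$ when $x=y=0$ or $s=s'=0$. Taylor's formula therefore gives
$$\|\psi-1\|_{C^2([-1,1]^2)}\le C(|s|+|s'|)r^2. \tag{5}$$

Apply (4) to $F=Wf(T_x,T_y)$, for a smooth $f$. This $F$ depends on $w$ through five linear forms: the normalising sums of $G_0,G_x,G_y$, and the numerators of $T_x,T_y$. With $\pi=(G_0+G_x+G_y)/3$, the chain rule gives
$$\Big|\frac d{dt}\mathbb E_t[Wf(T_x,T_y)]\Big|\le C\|f\|_{C^2}\,\mathbb E_t\big[W\,\pi^{\otimes2}(|Q_{12}|)\big]. \tag{6}$$
The case $f=1$ shows that $\mathbb E_tW\le C\,\mathbb EW$.

To bound the right side of (6), set $K(\sigma)=2\cosh(rM_{[j-1]})$. Jensen's inequality gives $\langle e^{xM_{[j-1]}}\rangle^{\pm1}\le\langle K\rangle$, and likewise for $y$. Thus
$$W^{\pm1}\le\langle K\rangle^2,\qquad d\pi/dG_0\le K\langle K\rangle.$$
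By gauge symmetry, $\sigma$ is uniform under $\nu_t$, so $\nu_t(K^p)\le2^pe^{p^2kr^2/2}$. Hölder's inequality and Proposition 5 now give
$$\mathbb E_t\big[W\,\pi^{\otimes2}(e^{\lambda nQ_{12}^2/2})\big]\le\nu_t(e^{\lambda nQ_{12}^2})^{1/2}\,\nu_t(K^{12})^{1/2}\le Ce^{Ckr^2}.$$
Also $\mathbb E_tW\ge1/\mathbb E_tW^{-1}\ge ce^{-Ckr^2}$. Jensen's inequality for the probability measure $\mathbb E_t[W\pi^{\otimes2}(\cdot)]/\mathbb E_tW$ yields
$$\mathbb E_t\big[W\,\pi^{\otimes2}(|Q_{12}|)\big]\le C\sqrt{(1+kr^2)/n}\;\mathbb EW. \tag{7}$$

Finally take $f=\psi-\bar\psi$, where, by the symmetry of $Y$,
$$\bar\psi:=\mathbb E\psi(\tanh Y,\tanh Y)=\mathbb Ee^{s\ell(x)+s'\ell(y)}.$$
At $t=0$, $T_x=T_y=\tanh Y$ is independent of $W$, so $Wf(T_x,T_y)$ has mean zero. Integrating (6) and using (5) and (7) gives
$$\big|\mathbb EW_j/\mathbb EW_{j-1}-\bar\psi\big|\le C(|s|+|s'|)\,\varepsilon(r)/k.$$
Both terms on the left are at least $e^{-2\theta_1}$. Take logarithms and sum over $j$. ∎

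## 5. Proof of Proposition 3

Put
$$\Delta(x)=\Lambda(x)-k\,\mathbb E\ell(x),\qquad U(x)=\Lambda(x)-\frac{kx^2}{2\theta_1}=\Delta(x)-kH(x).$$
Since $|\ell(x)|\le|x|$, Lemma 6 and Hoeffding's lemma give
$$\log\mathbb Ee^{s\Delta(x)}\le\tfrac12s^2kx^2+C|s|\,\varepsilon(|x|)\qquad(|s|\le1,\ |x|\le\theta_1). \tag{8}$$

Round $\theta_1M/k$ towards zero to a point $X$ of the grid $\mathcal G=k^{-1/2}\mathbb Z\cap[-\theta_1,\theta_1]$. The identity
$$\frac{\theta_1M^2}{2k}=xM-\frac{kx^2}{2\theta_1}+\frac k{2\theta_1}\Big(x-\frac{\theta_1M}k\Big)^2$$
shows that, for $x\in\mathcal G$ and every real $y$,
$$\langle e^{\theta_1M^2/2k}\rangle\ge e^{U(y)},\qquad\langle\mathbf 1_{X=x}\rangle^*\le Ce^{U(x)-U(y)}. \tag{9}$$
Below, $P_S$ also denotes the joint law of the disorder and the spins.

### Low temperature

Here (U) is trivial. Let $y$ minimise $H$, so that $H(y)<0$ and $|y|\le\theta_1$. Since $\varepsilon(|y|)=o(k)$, (8) gives $\Delta(y)=o_P(k)$. Hence $U(y)\ge ck$ with probability tending to $1$. On that event, (9) gives
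$$\langle\mathbf 1_{|M|\le\delta k}\rangle^*\le e^{\theta_1\delta^2k/2-ck}.$$
A small fixed $\delta$ proves (L) and (L′).

### A tail bound in the other two regimes

In these regimes $H(x)\ge cx^{2\tau}$ on $[-\theta_1,\theta_1]$. Suppose $N\ge1$ and $\sqrt\rho\le|x|\le\theta_1$. Then
$$\frac{\varepsilon(|x|)}{kx^{2\tau}}\le2|x|^{3-2\tau}\sqrt{k/n}\to0$$
uniformly. Indeed, the bound is $O(\sqrt{k/n})$ if $\tau=1$, and at most $2\sqrt{\rho/N}$ if $\tau\ge2$.

Use (9) with $y=0$, the inequality $\min(1,e^U)\le e^{sU}$, and (8) with $s$ a small multiple of $x^{2\tau-2}$. For $x\in\mathcal G$ with $|x|\ge\sqrt\rho$, this gives
$$P_S(X=x)\le C\,\mathbb Ee^{sU(x)}\le Ce^{-ckx^{4\tau-2}}\le Ce^{-cx^2/\rho}. \tag{10}$$

### High temperature

The grid spacing is $\sqrt\rho$, so summing (10) proves (U).

For (L), let $V=M^2/k$, and let $\langle\cdot\rangle_b$ be the Gibbs average tilted by $e^{bV/2}$. Put $F(b)=\mathbb E\langle V\rangle_b$, so that $F(0)=1$. By gauge symmetry, the variables $\langle\sigma_i\sigma_j\rangle$, $i<j$, are centred and orthogonal. Therefore
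$$F'(0)=\tfrac12\mathbb E\big[\langle V^2\rangle-\langle V\rangle^2\big]=\frac{k-1}k\big(1-\mathbb E\langle\sigma_1\sigma_2\rangle^2\big)\to1-q^2>0.$$
The limit holds because $\nu(R_{12}^2)\to q^2$, by Proposition 5.

For $0\le b\le1/2$ we have $\mathbb E\langle V^3\rangle_b\le E_0[V^3e^{V/4}]\le C$. This bounds $|F''|$, and it also controls the truncation of $V$. So for a small fixed $b\le\theta_1$,
$$\mathbb E\langle V\wedge C\rangle_b\ge1+c.$$
The left side is nondecreasing in $b$, since its derivative is a covariance of two nondecreasing functions of $V$. This proves (L).

### Critical temperature

We first show that $\Delta$ is nearly linear near $0$. Suppose that
$$k^{-1/4}\le r\le\sqrt\rho\log k,\qquad\eta:=kr^2/\sqrt n\to0.$$
Then $\varepsilon(r)\le2\eta r\sqrt k$. Set $\xi=\Delta(r)/(r\sqrt k)$.

We have $|\ell(x)-x\tanh Y|\le x^2/2$. So Lemma 6 with $s=u/(r\sqrt k)$ gives $\mathbb Ee^{u\xi}\to e^{qu^2/2}$ for each real $u$. Thus $\xi$ converges in law to $N(0,q)$, and $\mathbb E\xi^4\le C$.

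For $|x|\le r$ we also have $|\ell(x)-(x/r)\ell(r)|\le r^2$. Apply Lemma 6 and Hoeffding's lemma with $y=r$, $s=\pm1/(r^2\sqrt k)$ and $s'=-sx/r$. This gives
$$\log\mathbb Ee^{s(\Delta(x)-\sqrt k\,x\xi)}\le\tfrac12+C|s|\,\varepsilon(r).$$
By a union bound, with probability at least $1-Ck^{-2}$,
$$\max_{x\in\mathcal G,\ |x|\le r}|\Delta(x)-\sqrt k\,x\xi|\le Cr\sqrt k\,(r\log k+\eta). \tag{11}$$

*Proof of (U).* Take $r=\sqrt\rho\log k$, so that $\eta=\sqrt{\rho/N}\log^2k$. The error in (11) is then at most $\sqrt{k\rho}$. Note that $k\rho^\tau=\sqrt{k\rho}\ge k^{1/3}$. On the event (11), each grid point $x=v\sqrt\rho$ with $C(1+|\xi|)\le|v|\le\log k$ satisfies
$$U(x)\le\sqrt{k\rho}\,\big(|v\xi|+1-cv^{2\tau}\big)\le-\sqrt{k\rho}.$$
Use (9) for these points and (10) for $|x|>r$. We get
$$P_S\big(|X|>C(1+|\xi|)\sqrt\rho\big)\le Ck^{-2}.$$
Since $|X|\le\theta_1$, it follows that $E_SX^4\le C\rho^2$. This proves (U).

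*Proof of (L) and (L′).* Now suppose $r\le\sqrt\rho$. Let $y$ be the outermost grid point of $[-r,r]$ with the sign of $\xi$. We have $kH(y)\le Cr\sqrt k\cdot r/\sqrt\rho$. On the event (11), every grid point $|x|\le r/2$ therefore satisfies
$$U(y)-U(x)\ge r\sqrt k\,\big(|\xi|/3-Cr/\sqrt\rho-o(1)\big).$$
Here $r\sqrt k\ge k^{1/4}$, and the limit law of $\xi$ has a bounded density because $q>0$. So (9) gives
$$P_S(|X|\le r/2)\le Cr/\sqrt\rho+o(1). \tag{12}$$

If $N$ is bounded away from $0$, take $r=\delta\sqrt\rho$ with $\delta$ small and fixed. Then $|M|\ge ck\sqrt\rho$ with probability at least $1/2$. Since $k\rho\to\infty$, (L) follows.

If $N\to0$, then $k\gg\sqrt n$. Using also $k=o(n)$, we can choose $r$ with
$$\max\big(k^{-1/4},\ \sqrt n/k\big)\ll r\ll\min\big(\sqrt\rho,\ n^{1/4}k^{-1/2}\big).$$
Then (12) gives (L′). ∎

## 6. The overlap bound

This section proves Proposition 5 and concerns only the unplanted model. Step 1 is the new ingredient that allows an arbitrary field law. Steps 2–4 follow the method of Guerra [10] and Talagrand [3, Chapters 1 and 13], which is also used in [6].

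### Step 1. A scalar inequality

Let $z'$ be an independent standard Gaussian. We claim that, for every $a\ge0$,
$$\theta^2e^{-a/2}\,\mathbb E\big[\operatorname{sech}Y\,\operatorname{sech}^3(Y+\sqrt a\,z')\big]\le\alpha_*:=\max(\alpha,3/4). \tag{13}$$
The left side is the quantity estimated in [5] for a constant field.

If $\theta=0$, the claim is trivial. If $q=0$, the left side is at most $\theta^2=\alpha$. So assume $\theta^2q>0$.

Let $F(v)=\mathbb Ef(h+\sqrt v\,z)$. Suppose first that $h$ is fixed and $f$ is the indicator of a half-line. Then for some $x$,
$$F(v)=\mathbb P(z>x),\qquad2vF'(v)=\frac{xe^{-x^2/2}}{\sqrt{2\pi}}\ge-\frac{F(v)}2.$$
Indeed, for $x<0$ the middle expression exceeds $-1/4$, while $F(v)\ge1/2$. So $v^{1/4}F(v)$ is nondecreasing.

This property survives averaging over $h$ and over half-lines. It therefore holds for $f=1-\operatorname{sech}^4$, which is a positive mixture of such indicators. Take $v=\theta^2q$. Since $f\le2\tanh^2$, we have $F(v)\le2q$, and so
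$$\mathbb E\operatorname{sech}^4(Y+\sqrt a\,z')-\mathbb E\operatorname{sech}^4Y=F(v)-F(v+a)\le\frac{aF(v)}{4v}\le\frac a{2\theta^2}.$$
Since $xy^3\le\frac14x^4+\frac34y^4$, the left side of (13) is at most $e^{-a/2}(\alpha+3a/8)\le\alpha_*$.

### Step 2. Two replicas with a prescribed overlap

Let $\mathbb E_g$ integrate the Gaussian variables with $(h_i)$ fixed. Let $\delta_n$ be the bounded-Lipschitz distance between $\mu$ and the empirical law of $(h_i)$. By Sanov's theorem, $\mathbb P(\delta_n>\delta)$ is exponentially small in $n$ for each $\delta>0$.

In Steps 2 and 3, the parameter $t$ multiplies *all* couplings by $\sqrt t$ and adds $\theta\sqrt{(1-t)q}\,z_i$ to *every* $h_i$. Let $Z_t$ be the resulting partition function, and put
$$p(t)=\tfrac1n\mathbb E_g\log Z_t,\qquad p_*(t)=p(0)+\tfrac14t\theta^2(1-q)^2.$$
Let $Z_t(u)$ be the part of $Z_t^2$ coming from pairs with $R_{12}=u$. We claim that, for every attainable $u$,
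$$\tfrac1n\mathbb E_g\log Z_t(u)\le2p_*(t)-c_0(u-q)^2+C\delta_n, \tag{14}$$
where $c_0>0$ does not depend on $t$, $u$ or $n$.

Set $r=q\vee|u|$, $v=\operatorname{sgn}(u)(q\wedge|u|)$, $a=t\theta^2(r-q)$, and
$$A=\begin{pmatrix}q&v\\v&q\end{pmatrix},\qquad B=\begin{pmatrix}r&u\\u&r\end{pmatrix},\qquad D=\begin{pmatrix}1&u\\u&1\end{pmatrix}.$$
Take independent vectors $y_i\sim N(0,t\theta^2A)$ and $\zeta_i\sim N(0,t\theta^2(B-A))$.

In $Z_t(u)$, multiply the couplings by a further $\sqrt s$, and add the field $\sqrt{1-s}\,(y_i^b+\zeta_i^b)$ to spin $i$ of replica $b\in\{1,2\}$. Call the result $\tilde Z_s$, and set
$$\varphi(s)=\tfrac2n\,\mathbb E_g\log\mathbb E_\zeta\tilde Z_s^{1/2}.$$
Then $\varphi(1)$ is the left side of (14). Gaussian integration by parts gives, with Frobenius norms,
$$\varphi'(s)=\frac{t\theta^2}4\Big(\|D-B\|^2-\tfrac12\big(\|B\|^2-\|A\|^2\big)-\tfrac12\mathsf E'\|\mathbf R-B\|^2-\tfrac12\mathsf E''\|\mathbf R-A\|^2\Big).$$
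Here $\mathbf R$ is the $2\times2$ overlap matrix between two copies of the pair. In the averages $\mathsf E'$ and $\mathsf E''$, the law of $\zeta$ is reweighted by $\tilde Z_s^{1/2}/\mathbb E_\zeta\tilde Z_s^{1/2}$. The two copies share $\zeta$ in $\mathsf E'$ and draw it independently in $\mathsf E''$. Dropping these two nonpositive terms leaves
$$\varphi'(s)\le\tfrac12t\theta^2(1-q)^2-a.$$

At $s=0$, use $\mathbf 1_{R_{12}=u}\le e^{\gamma n(R_{12}-u)}$. The sum then factorises over sites. Write $Y_b=h+\theta\sqrt{(1-t)q}\,z+y^b+\zeta^b$, and define
$$K_\gamma(x,y)=\cosh x\cosh y\cosh\gamma+\sinh x\sinh y\sinh\gamma,$$
$$\Psi_u(\gamma)=2\,\mathbb E\log\mathbb E_\zeta K_\gamma(Y_1,Y_2)^{1/2}-2\,\mathbb E\log\cosh Y-a.$$
For $|\gamma|\le2$ we obtain
$$\varphi(1)\le2p_*(t)+\Psi_u(\gamma)-\gamma u+C\delta_n.$$
The last term arises because, before averaging over $h$, the expression defining $\Psi_u(\gamma)$ is uniformly bounded and Lipschitz in $h$.

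Cauchy–Schwarz gives $\Psi_u(0)\le0$. Direct differentiation gives $|\Psi_u'|\le1$ and $\Psi_u''\le1$. The choice $\gamma=u-\Psi_u'(0)$ therefore yields
$$\Psi_u(\gamma)-\gamma u\le-\tfrac12\big(u-\Psi_u'(0)\big)^2.$$
There are three cases.

- **$|u|\le q$.** Here $\Psi_u'(0)=\mathbb E\tanh Y_1\tanh Y_2$, which equals $q$ at $u=q$. Its $u$-derivative is $t\theta^2\mathbb E\operatorname{sech}^2Y_1\operatorname{sech}^2Y_2\le\alpha$. Hence $\Psi_u'(0)-u\ge(1-\alpha)(q-u)$.

- **$u>q$.** Here $\Psi_u'(0)=1-e^{-a/2}\mathbb E[\operatorname{sech}Y\operatorname{sech}(Y+\sqrt a\,z')]$. Since $\operatorname{sech}''=\operatorname{sech}-2\operatorname{sech}^3$, its $u$-derivative is $t$ times the left side of (13). Hence $u-\Psi_u'(0)\ge(1-\alpha_*)(u-q)$.

- **$u<-q$.** For $\gamma\ge0$ we have $K_{-\gamma}(x,y)^2\le K_\gamma(x,x)K_\gamma(y,y)$. Cauchy–Schwarz then gives $\Psi_u(-\gamma)\le\Psi_{|u|}(\gamma)$. The previous case thus gives (14) with $(|u|-q)^2$ in place of $(u-q)^2$. This suffices unless $q>0$ and $u$ is near $-q$. There, the first case and joint continuity in $(t,u)$ give $\Psi_u'(0)-u\ge(1-\alpha)q$.

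This proves (14).

### Step 3. Large deviations

Put $d=p_*-p$ and $\Gamma_t=\frac1n\log\langle e^{c_0nQ_{12}^2}\rangle_t$. Integration by parts and Jensen's inequality give
$$d(0)=0,\qquad d'(t)=\tfrac14\theta^2\,\mathbb E_g\langle Q_{12}^2\rangle_t\le C\,\mathbb E_g\Gamma_t.$$
Both $\log Z_t(u)$ and $n\Gamma_t$ are $C\sqrt n$-Lipschitz in the Gaussian variables. There are $n+1$ values of $u$. So (14) and Gaussian concentration give
$$\mathbb E_g\Gamma_t\le2d(t)+C\delta_n+C\sqrt{\log n/n}.$$
By Grönwall's inequality, $\mathbb E_g\Gamma_1\le C\delta_n+o(1)$. Using concentration once more, we get for every $\delta>0$
$$\nu(|Q_{12}|>\delta)\le\mathbb P(\Gamma_1>c_0\delta^2/2)+e^{-c_0n\delta^2/2}\le C_\delta e^{-c_\delta n}. \tag{15}$$

### Step 4. The scale $n^{-1/2}$

Return to the one-site interpolation of Section 4, and put $D_{ab}=Q_{ab}-\epsilon_a\epsilon_b/n$. For a function $f$ of $p$ replicas, (4) reads
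$$\nu_t'(f)=\theta^2\sum_{c<d\le p+2}\omega_{cd}\,\nu_t(f\epsilon_c\epsilon_dD_{cd}). \tag{16}$$
The nonzero coefficients are $\omega_{cd}=1$ for $d\le p$, $\omega_{c,p+1}=-p$, and $\omega_{p+1,p+2}=\binom{p+1}2$. They sum to zero, which is why $D$ can replace $Q$.

For $0\le\lambda\le1$, let $G(y)=ye^{\lambda ny^2}$ and $U_{ab}=\nu[G(Q_{12})Q_{ab}]$. Write $\simeq$ for equality up to $C\mathcal E$, where $C$ does not depend on $\lambda$ and
$$\mathcal E=\nu\big[(n^{-1}+\lambda Q_{12}^2+|Q_{12}|^3)\,e^{\lambda nQ_{12}^2}\big].$$
By symmetry among sites and the mean value theorem, for $a<b\le4$,
$$U_{ab}=\nu[G(Q_{12})(\epsilon_a\epsilon_b-q)]\simeq\nu[G(D_{12})(\epsilon_a\epsilon_b-q)].$$

Expand the last expression about $t=0$, where it vanishes. By (16), its second derivative is bounded by terms $C\nu|G(D_{12})D_{cd}D_{c'd'}|$. These are $O(\mathcal E)$: bound each factor using the largest $|D|$, and recall that all the $D_{cd}$ have the same law. The same bound gives $\nu_0[G(D_{12})D_{cd}]\simeq U_{cd}$. Hence, with $p=4$,
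$$U_{ab}\simeq\sum_{c<d}\omega_{cd}\,\theta^2\nu_0\big[\epsilon_c\epsilon_d(\epsilon_a\epsilon_b-q)\big]\,U_{cd}.$$

Put $\hat q=\mathbb E\tanh^4Y$, $\kappa=\theta^2(q-\hat q)\ge0$ and $\kappa_0=\theta^2(\hat q-q^2)$. Then
$$\theta^2\nu_0\big[\epsilon_c\epsilon_d(\epsilon_a\epsilon_b-q)\big]=\alpha\mathbf 1_{\{a,b\}=\{c,d\}}+\kappa\,|\{a,b\}\cap\{c,d\}|+\kappa_0.$$
Set $V_1=V_2=U_{12}-2U_{13}$ and $V_3=V_4=2U_{13}-3U_{34}$. The system becomes
$$(1-\alpha)U_{ab}\simeq\kappa(V_a+V_b)+\kappa_0(V_1-V_3).$$

Combine the equations for $ab=12,13,34$ with coefficients $1,-4,3$. This gives $(1-\alpha+2\kappa)(V_1-V_3)\simeq0$. The coefficients $1,-2,0$ then give $(1-\alpha+2\kappa)V_1\simeq0$. Since $\alpha<1$, we conclude that $U_{12}\le C\mathcal E$.

Finally let $\Phi(\lambda)=\nu(e^{\lambda nQ_{12}^2})\ge1$, so that $\Phi'=nU_{12}$. By (15),
$$\mathcal E\le\Phi/n+(\lambda+\delta)U_{12}+8C_\delta e^{(4\lambda-c_\delta)n}.$$
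Choose $\delta$ small, and then $\lambda_0$ small. We obtain $\Phi'\le C\Phi$ on $[0,\lambda_0]$. Since $\Phi(0)=1$, Proposition 5 follows. This completes the proof of Theorem 1. ∎

## 7. The conditions on the regimes are necessary

Our regimes differ from the classification by $\theta_1/\theta_c$ in three situations. In each, the printed statement of [1, Theorem 3.1] fails. Take $k=\lfloor n^{1/4}\rfloor$, so that the error in Lemma 6 is $o(1)$.

**(i) $\theta_1\le\theta_c$ but $\min H<0$.** By Theorem 1, $O(\log n)$ samples suffice, which contradicts the printed polynomial lower bounds.

This can happen even when $\theta_1<\theta_c/2$. Take $\theta=1/2$, $h=\pm L$ and $\theta_1=8L$, with $L$ large. Then (AT) holds and $\theta_c\ge ce^{2L}$. Also $\mathbb E\ell(x)\ge x-L-2$, so $H(8L)\le2-3L<0$.

**(ii) $H\ge0$, but $H(y)=0$ for some $y\ne0$.** This occurs for at most one value of $\theta_1$. It forces $q>0$, because $x^{-2}\log\cosh x$ is strictly decreasing in $|x|$.

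By Lemma 6, $U(y)/\sqrt k$ has a nondegenerate centred Gaussian limit. By (8) with $s=k^{-1/2}\log^2k$, with probability tending to $1$ we have $U(x)\le C\sqrt k/\log k$ at all grid points $|x|\le\log^{-2}k$. So (9) gives $|M|\ge ck/\log^2k$ with probability at least $1/3$. Thus (L) holds with $\rho=\log^{-4}k$, and the scan test needs only $O(\log^5n)$ samples. This again contradicts the printed lower bounds.

**(iii) $\theta_1=\theta_c$ and $q=0$.** Then $h\equiv0$, $\tau=2$, and $\ell$ is deterministic. Lemma 6 with $s=1$ and (9) give $P_S(X=x)\le Ce^{-ckx^4}$. So (U) holds with $\rho=\sqrt{\log k/k}$. By Section 3, at least $c\sqrt{k\log k}$ samples are needed. This contradicts the printed upper bound $k^{1/3}\log n$.
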